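# Decidability in First-Order Modal Logic beyond Monodicity: The Guarded Fragments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modal extensions of decidable first-order fragments are usually kept decidable by monodicity, which allows at most one free variable under a modal operator. For the monadic and two-variable fragments this restriction cannot be dropped. We show that for the guarded fragment it can. The guarded fragment of first-order $\mathbf K_n$ and $\mathbf{S5}_n$, with equality, rigid constants and unrestricted modal operators, is decidable. So are its extension with guarded negation and the guarded two-variable fragment with counting. More generally, we classify all fusions of logics from the modal cube, for constant and expanding domains. Guarded validity is undecidable if some component is $\mathbf{K4}$, $\mathbf{KD4}$ or $\mathbf{S4}$, 3ExpTime-complete for a single Euclidean modality, and Tower-complete otherwise; in the last case it is $(d+2)$-ExpTime-complete for modal depth $d$. In the undecidable cases, it suffices to impose monodicity on the $\mathbf{K4}$, $\mathbf{KD4}$ and $\mathbf{S4}$ operators alone. One non-rigid constant, however, causes undecidability at modal depth 1.

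## 1. Introduction

Few decidable fragments of first-order logic survive the addition of modal operators. The monadic fragment becomes undecidable [17], and so does the two-variable fragment, over practically all standard classes of frames [15].

The main remedy has been *monodicity* [13, 24]: a formula in the scope of a modal operator may have only one free variable. Recently, Artale, Hampson, Kontchakov, Mazzullo and Wolter [2] showed that the monodic guarded and two-variable fragments of $\mathbf K_n$ and $\mathbf{S5}_n$ stay decidable even with non-rigid constants and definite descriptions. Monodicity has a high price, though. One cannot say of related individuals that their relationship is known, believed or necessary, as in
$$\forall x\forall y\,\bigl(R(x,y)\to\Box R(x,y)\bigr).$$
Bundled fragments [18, 14] admit several free variables under a modal operator, but they tie every quantifier to such an operator.

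The guarded fragment [1, 12] has likewise been studied under monodicity. Over discrete linear time the restriction is necessary [13], and the guarded fragment is sometimes listed among the fragments that modal operators make undecidable [14]. However, the undecidability proofs for $\mathbf K$ and $\mathbf{S5}$ cited above quantify over arbitrary pairs of individuals, which guards do not allow. To our knowledge, the decision problem for the full guarded fragment of these logics has not been settled.

*In this paper we determine, for all fusions of the basic modal logics, which operators of the guarded fragment must be monodic. For $\mathbf K_n$, $\mathbf{KD45}_n$ and $\mathbf{S5}_n$, none of them must.*

We consider the following languages, all closed under the modal operators.

- $\mathsf{GFML}$ is based on the guarded fragment with equality and rigid constants, and $\mathsf{GF}^k\mathsf{ML}$ is its $k$-variable part.
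- $\mathsf{GNML}$ is based on the guarded negation fragment [4]. It contains $\mathsf{GFML}$ and all conjunctive queries, so it also covers query entailment.
- $\mathsf{GC^2ML}$ is based on the guarded two-variable fragment with counting [20].

Table 1 summarises the results.

| frames | restriction | $\mathsf{GF}^k\mathsf{ML}$, $k\ge2$ | $\mathsf{GC^2ML}$ | $\mathsf{GFML}$, $\mathsf{GNML}$ |
|---|---|---|---|---|
| one Euclidean modality (e.g. $\mathbf{S5}$) | none | 2Exp | 2Exp | 3Exp |
| other fusions without $\mathbf{K4}$, $\mathbf{KD4}$, $\mathbf{S4}$ (e.g. $\mathbf K$, $\mathbf{S5}_2$) | none | Tower | Tower | Tower |
| | modal depth $d\ge1$ | $(d{+}1)$-Exp | elementary | $(d{+}2)$-Exp |
| fusions with $\mathbf{K4}$, $\mathbf{KD4}$ or $\mathbf{S4}$ | none | undecidable | undecidable | undecidable |
| | these operators monodic | decidable | decidable | decidable |

*Table 1: Validity, for both constant and expanding domains (Theorems 3 and 21). A complexity class indicates completeness.*

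Our results and those of [2] extend the monodic guarded fragment in different directions. Theorem 4 shows that the two extensions cannot be combined.

The upper bounds exchange the roles that worlds and individuals play in the monodic setting. There one describes each world finitely and threads the individuals through these descriptions. Here we describe each small *bag* of individuals finitely, by the way its type varies over a tree of worlds of bounded height. Once every subtree has been replicated infinitely often, any two compatible descriptions can be realised on the same tree. This allows us to glue infinitely many bags over one frame. For the lower bounds, individuals represent configurations of an alternating machine, and the frame is its memory.

The closest earlier results concern description logics. Wolter and Zakharyaschev [23] proved decidability for $\mathcal{ALC}$ with modalised roles, and Artale, Lutz and Toman [3] proved that $\mathbf{S5}_{\mathcal{ALCQI}}$ is 2ExpTime-complete. These languages have only unary and binary predicates, and they restrict how binary atoms are combined. Finite trees of types are a known tool for products with $\mathbf K$ [9, 8], and our treatment of conjunctive queries follows the usual decomposition into subqueries [4]. Göller, Jung and Lohrey [10] showed that $\mathbf K\times\mathbf K$ is non-elementary. Nested counters go back to Stockmeyer [22], and Fiuk [7] uses them to obtain a similar complexity hierarchy for the guarded fragment with nested equivalences.

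## 2. Preliminaries

### 2.1. Syntax and Semantics

Fix a finite non-empty set $A$ of *modalities*. Terms are variables and constants. Formulas are built from predicate atoms, of any arity $\ge0$, and equalities using $\neg$, finite conjunctions, $\exists$, and $\Diamond_a$ for $a\in A$. The other connectives are abbreviations. The *modal depth* $d(\varphi)$ is the nesting depth of modal operators in $\varphi$.

An *interpretation* $\mathfrak M$ consists of a frame $(W,\{R_a\}_{a\in A})$ and, for each $w\in W$, a first-order structure with non-empty domain $\Delta_w$. Domains are *expanding*: $wR_av$ implies $\Delta_w\subseteq\Delta_v$. They are *constant* if they all coincide. Except in Section 3.1, constants are *rigid*, that is, they denote the same element at every world. Truth is defined as usual, with quantifiers at $w$ ranging over $\Delta_w$.

A *basic class* is a class of unimodal frames defined by some of the conditions serial, reflexive, symmetric, transitive and Euclidean. There are fifteen such classes:

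- $\mathbf K$, $\mathbf{KD}$, $\mathbf T$, $\mathbf{KB}$, $\mathbf{KDB}$, $\mathbf{KTB}$;
- the *Euclidean* classes $\mathbf{K5}$, $\mathbf{KD5}$, $\mathbf{K45}$, $\mathbf{KD45}$, $\mathbf{KB5}$, $\mathbf{S5}$;
- $\mathbf{K4}$, $\mathbf{KD4}$, $\mathbf{S4}$, which we call *deep*.

The *fusion* of basic classes $\mathcal C_a$, $a\in A$, is the class of frames with $(W,R_a)\in\mathcal C_a$ for all $a$. We call $a$ deep, Euclidean, reflexive and so on if $\mathcal C_a$ is.

### 2.2. Guarded Fragments and Decision Problems

Our fragments restrict only quantification and the signature. In $\mathsf{GNML}$, quantified formulas have the form
$$\exists\bar y\,\bigwedge_{i\in I}(\alpha_i\wedge\psi_i).\tag{1}$$
Here each *guard* $\alpha_i$ is an atom containing all free variables of $\psi_i$, and each variable in $\bar y$ occurs in some guard. Up to equivalence, the modality-free sentences of $\mathsf{GNML}$ are those of the guarded negation fragment [4]. In $\mathsf{GFML}$ we require $|I|=1$. A sentence $\exists x\,\psi(x)$ counts as guarded by $x=x$.

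The fragment $\mathsf{GC^2ML}$ has two variables, predicates of arity at most two, and no constants. Its quantified formulas are the sentences $\exists z\,\psi(z)$ and the formulas $\exists^{\ge m}z\,(\alpha\wedge\psi)$, where $\alpha$ is a predicate atom containing both variables and $m\ge1$ is written in binary.

Let $\mathsf{GF}^2_0\mathsf{ML}$ be $\mathsf{GC^2ML}$ without equality and with $m=1$ throughout. It is contained in all the other fragments.

**Example 1.** The following sentence says that agent $a$ knows of every student who supervises them, while $b$ knows this of none:
$$\forall x\forall y\,\bigl(\mathit{Sup}(x,y)\to\Box_a\mathit{Sup}(x,y)\wedge\neg\Box_b\mathit{Sup}(x,y)\bigr).$$
It is in $\mathsf{GF}^2_0\mathsf{ML}$ and is not monodic.

**Example 2.** The guarded fragment loses its finite model property. Consider
$$\forall x\exists y\,\bigl(S(x,y)\wedge\Box(P(x)\to P(y))\wedge\Diamond(\neg P(x)\wedge P(y))\bigr).$$
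This sentence is satisfiable in $\mathbf K$ and in $\mathbf{S5}$. Along a chain of witnesses, the set of successor worlds in which $P$ holds grows strictly. So both the domain and the frame must be infinite.

For a class $\mathcal C$ of frames, *$\mathcal C$-validity* is the problem whether a given sentence is true at all worlds of all interpretations over frames in $\mathcal C$. We work with the dual problem of satisfiability. Put $\exp_0(n)=n$ and $\exp_{i+1}(n)=2^{\exp_i(n)}$. For the class Tower, we use elementary reductions [21].

**Theorem 3.** *Let $\mathcal C$ be a fusion of basic classes. The following hold for both constant and expanding domains, and for every $k\ge2$.*

1. *If some modality is deep, then $\mathcal C$-validity is undecidable already in $\mathsf{GF}^2_0\mathsf{ML}$.*
2. *If there is only one modality and it is Euclidean, then $\mathcal C$-validity is 3ExpTime-complete in $\mathsf{GFML}$ and $\mathsf{GNML}$, and 2ExpTime-complete in $\mathsf{GF}^k\mathsf{ML}$ and $\mathsf{GC^2ML}$.*
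3. *Otherwise, $\mathcal C$-validity is Tower-complete in all four fragments. For modal depth at most $d$, where $d\ge1$, it is $(d+2)$-ExpTime-complete in $\mathsf{GFML}$ and $\mathsf{GNML}$, and $(d+1)$-ExpTime-complete in $\mathsf{GF}^k\mathsf{ML}$.*

## 3. Undecidability Results and Reductions

We first prove the two negative results, and then reduce the remaining cases to trees of bounded height. In Sections 3.1 and 3.2 we use a single modality and omit its index.

### 3.1. Non-Rigid Constants

The next theorem is related to the undecidability, shown in [11], of an $\mathbf{S5}$ description logic with nominals, inverses, functionality and a rigid role.

**Theorem 4.** *Suppose some frame in $\mathcal C$ has a world with infinitely many successors. For both constant and expanding domains, $\mathcal C$-validity is undecidable for $\mathsf{GF}^2\mathsf{ML}$-sentences of modal depth 1 with one non-rigid constant.*

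*Proof.* We reduce the problem of tiling $\mathbb N^2$ [5]. Take a predicate $P_\tau$ for each tile $\tau$, and the sentences
$$\forall x\,\Bigl(\exists y\,H(x,y)\wedge\exists y\,V(x,y)\wedge\bigvee_\tau P_\tau(x)\Bigr),$$
$$\forall x\forall y\,\Bigl(S(x,y)\to\Box S(x,y)\wedge\bigwedge_{\tau,\tau'}\neg\bigl(P_\tau(x)\wedge P_{\tau'}(y)\bigr)\Bigr)\quad\text{for }S\in\{H,V\},$$
$$\forall x\,\Diamond\Bigl(\forall y\bigl(H(x,y)\to\forall x(V(y,x)\to x=c)\bigr)\wedge\forall y\bigl(V(x,y)\to\forall x(H(y,x)\to x=c)\bigr)\Bigr).$$
In the second line, $\tau,\tau'$ range over the pairs that do not match in direction $S$.

Suppose these sentences hold at $w$. Choose functions $f$ and $g$ on $\Delta_w$ that pick $H$- and $V$-successors. The chosen edges persist in all successors of $w$. So, for each $e$, both $g(f(e))$ and $f(g(e))$ equal the value of $c$ in the world given by the last sentence. Hence $f$ and $g$ commute. Choosing a tile for each element and placing that of $f^ig^j(e)$ at $(i,j)$ gives a tiling.

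Conversely, interpret $H$, $V$ and the $P_\tau$ as a tiled grid $\mathbb N^2$ at every world. Let $c$ take all values in $\mathbb N^2$ at the successors of one world. ∎

**Remark 5.** The atom $x=c$ can be replaced by $U(x)$ whenever one can say that $U$ has at most one element. A rigid constant $c$ and guarded counting suffice for this: take $\forall x(U(x)\to R(c,x))\wedge\neg\exists^{\ge2}x\,R(c,x)$. This is why $\mathsf{GC^2ML}$ has no constants.

### 3.2. Transitive Frames

A *strict chain of length $n$* in a transitive frame is a sequence $w_0Rw_1R\cdots Rw_n$ in which $w_{i+1}Rw_i$ never holds. Results like the following are known for products and for description logics with rigid roles [8, 23]. We give a short direct proof.

**Theorem 6.** *Let $\mathcal C$ be a class of transitive frames containing strict chains of every finite length. For both constant and expanding domains, $\mathcal C$-validity in $\mathsf{GF}^2_0\mathsf{ML}$ is undecidable.*

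*Proof.* Consider deterministic two-counter machines started with empty counters [19]. Those that halt accepting are recursively inseparable from those that halt rejecting. We construct a sentence that is satisfiable in the first case and unsatisfiable in the second.

Let $r$ be a proposition letter, $F(\psi)=\Diamond(r\wedge\Diamond(\neg r\wedge\psi))$ and $\Box^+\psi=\psi\wedge\Box\psi$. Counter $i$ is represented by unary predicates $I_i$ and $D_i$. With $U$ ranging over these four predicates, the sentence is
$$\exists x\Bigl(Q_{\rm start}(x)\wedge\Box^+\bigwedge_UU(x)\Bigr)\wedge\forall x\Bigl(\neg Q_{\rm rej}(x)\wedge\bigwedge_i\neg\Box^+\bigl(I_i(x)\leftrightarrow F(I_i(x))\bigr)\wedge\exists y\bigl(S(x,y)\wedge\mathsf{step}\bigr)\Bigr).$$
For each non-halting state $q$, the formula $\mathsf{step}$ says that $Q_q(x)$ implies the following.

- $Q_{q'}(y)$ holds for the next state $q'$, where the zero test of counter $i$ is $\Box^+(I_i(x)\leftrightarrow D_i(x))$.
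- $\Box^+(U(y)\leftrightarrow F(U(x)))$ holds if $U=I_i$ and counter $i$ is incremented, or if $U=D_i$ and it is decremented.
- $\Box^+(U(y)\leftrightarrow U(x))$ holds for every other $U$.

Suppose the sentence holds at $w_0$. Let $X_m$ be the extension of $F^m(\top)$ in $\{w_0\}\cup R(w_0)$. Then $X_0\supseteq X_1\supseteq\cdots$, and the sequence is constant from its first repetition on. Follow a chain of witnesses from the initial element. We show by induction that it follows the computation, with $I_i$ and $D_i$ having extensions $X_m$ and $X_l$ after $m$ increments and $l\le m$ decrements of counter $i$. Indeed, the sentence gives $X_m\ne X_{m+1}$. So $X_l=X_m$ iff $l=m$, and the zero test is correct. Thus the machine does not reject.

Now suppose the machine accepts in $n$ steps. Take a strict chain $w_0,\dots,w_{2n}$ and make $r$ true exactly in the clusters of $w_1,w_3,\dots,w_{2n-1}$. Then $w_0\in X_n$. A path alternating between $r$ and $\neg r$ meets each of these clusters at most once, so $X_{n+1}=\emptyset$. Hence $X_m\neq X_{m+1}$ for all $m\le n$. Take the constant domain $\{0,\dots,n\}$, let $S$ be the successor relation with a loop at $n$, and interpret the other predicates according to the computation. The sentence then holds at $w_0$. ∎

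### 3.3. Reduction to Trees of Bounded Height

Our trees are rooted, and their edges carry labels from a finite set $\Lambda$. We write $w\downarrow_\lambda v$ if $v$ is a $\lambda$-child of $w$, and $\uparrow_\lambda$ for the converse relation. A *route* is a finite composition of such relations, read from left to right. The empty route is the identity.

A *scheme* $\sigma$ consists of $\Lambda$, a finite prefix-closed set $\Pi\subseteq\Lambda^*$, a finite set $E_a$ of routes for each $a\in A$, and a set $D\subseteq A$. Its *height* is the maximal length of a word in $\Pi$. A *$\sigma$-tree* is a tree in which every path from the root is labelled by a word in $\Pi$.

We view a $\sigma$-tree as a frame. The relation $R_a$ is the union of the routes in $E_a$, except that for $a\in D$ a loop is added at each node that would have no $R_a$-successor. A sentence is *$\sigma$-satisfiable* if it is true at the root of an interpretation over a $\sigma$-tree. By the Löwenheim–Skolem theorem, the tree and the domains can be taken countable.

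**Lemma 7.** *Let $\mathcal C$ be a fusion without deep modalities. Given $d$, one can compute in time $2^{O(d)}$ a scheme $\sigma_d$ of height at most $d$ with the following properties.*

1. *Every $\sigma_d$-tree is in $\mathcal C$, and each $R_a$ increases the depth of a node by at most one.*
2. *Let $w_0$ be a world of an interpretation over a frame in $\mathcal C$. There are an interpretation over a $\sigma_d$-tree and a map $\mathit{tail}$ from its nodes to the given worlds that sends the root to $w_0$. Each node $u$ of depth $i$ has the same domain as $\mathit{tail}(u)$ and satisfies the same formulas of modal depth at most $d-i$.*

*For a single Euclidean modality, the height is at most 1.*

*Proof.* Let $\Lambda_a=\{a,\bar a\}$ if $\mathcal C_a$ is $\mathbf{K5}$ or $\mathbf{KD5}$, and $\Lambda_a=\{a\}$ otherwise. Let $\Lambda=\bigcup_a\Lambda_a$. Let $\Pi$ consist of the words of length at most $d$ in which no two consecutive letters belong to $\Lambda_a$ for the same Euclidean $a$. Let $D$ be the set of serial modalities. The set $E_a$ contains

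- $\downarrow_a$;
- the identity, if $a$ is reflexive;
- $\uparrow_a$, if $a$ is symmetric;
- $\uparrow_\lambda\downarrow_{\lambda'}$ for all $\lambda,\lambda'\in\Lambda_a$, if $a$ is Euclidean;
- $\downarrow_a\uparrow_a$, if $a$ is symmetric and Euclidean.

Item 1 is clear for non-Euclidean $a$. For Euclidean $a$, the tree splits into blocks, each formed by a node $u$ that is not a $\Lambda_a$-child and the set $K$ of its $\Lambda_a$-children. The relation $R_a$ stays within blocks and contains $K\times K$. If $a$ is symmetric, it is universal on every block with $K\ne\emptyset$. Otherwise, $u$ sees exactly its $a$-children, or only itself by an added loop. In each case the frame is in $\mathcal C_a$.

For Item 2, take the tree of all sequences $w_0\lambda_1w_1\cdots\lambda_mw_m$ with $\lambda_1\cdots\lambda_m\in\Pi$, where an $a$-step follows $R_a$ and an $\bar a$-step follows $R_a\circ R_a$. The tail of such a sequence is $w_m$, and the sequence carries the structure of its tail. We use a standard fact about Euclidean relations: the set $K=R_a(R_a(w))$ contains $R_a(w)$, and $R_a(v)=K$ for all $v\in K$. If $R_a$ is also transitive, then $K=R_a(w)$.

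It follows that $\mathit{tail}$ maps each route in $E_a$ into $R_a$. Conversely, let $u$ have depth less than $d$ and let $\mathit{tail}(u)R_aw$. If $a$ is Euclidean and $u$ is a $\Lambda_a$-child, then $w$ is the tail of a $\Lambda_a$-child of the parent of $u$. Otherwise, $w$ is the tail of an $a$-child of $u$. In particular, no loop is added at depth less than $d$. Item 2 now follows by induction on formulas. ∎

Thus $\varphi$ is $\mathcal C$-satisfiable iff it is $\sigma_{d(\varphi)}$-satisfiable.

For a scheme $\sigma$ of height $h$, let $\sigma^*$ be its extension with a modality $*$ whose routes take at most $h$ steps up and then at most $h$ steps down. Then $R_*$ is the universal relation. This makes the usual relativisation of expanding domains sound, although it can fail over arbitrary frames [2].

**Lemma 8.** *In $\mathsf{GNML}$, $\mathsf{GF}^k\mathsf{ML}$ and $\mathsf{GC^2ML}$, $\sigma$-satisfiability with expanding domains is polytime-reducible to $\sigma^*$-satisfiability with constant domains.*

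*Proof.* Take a fresh predicate $E$. For each quantified variable $y$ in $\varphi$, add the conjunct $E(y)$ under a guard containing $y$. Conjoin the result with
$$\Box_*\Bigl(\exists x\,E(x)\wedge\bigwedge_cE(c)\wedge\bigwedge_{a\in A}\forall x\bigl(E(x)\to\Box_aE(x)\bigr)\Bigr),$$
where $c$ ranges over the constants of $\varphi$. From an expanding-domain model, we get a constant-domain model by taking the union of the domains and interpreting $E$ at $w$ as $\Delta_w$. Conversely, restrict the structure at each world to $E$. ∎

**Lemma 9.** *Let $\mathfrak M'$ be obtained from $\mathfrak M$ by taking, at every world, countably infinitely many copies of its structure that share only the elements denoted by constants. Under an assignment into a single copy, a formula of $\mathsf{GNML}$ has the same truth value in $\mathfrak M'$ as in $\mathfrak M$. In the absence of constants, the same holds for $\mathsf{GC^2ML}$.*

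*Proof.* We use induction on the formula. A tuple satisfying a guard lies in one copy. So witnesses for (1) in $\mathfrak M'$ project to witnesses in $\mathfrak M$, and witnesses in $\mathfrak M$ lift to the given copy. All witnesses for a counting quantifier lie in the copy of its free variable. ∎

## 4. Profiles and Saturated Colourings

Fix a scheme $\sigma$ of height $h$. A *colouring* $\mu$ of a $\sigma$-tree $T$ maps its nodes to a finite set. The *profile* of a node is defined recursively by
$$\mathit{pr}(w)=\bigl(\mu(w),\ \{(\lambda,\mathit{pr}(v))\mid w\downarrow_\lambda v\}\bigr).$$
The profile of $\mu$ is that of the root. If $w_0\downarrow_{\lambda_1}\cdots\downarrow_{\lambda_m}w_m=w$ is the path from the root to $w$, then the *trace* of $w$ is
$$\mathit{tr}_\mu(w)=\bigl(\mathit{pr}(w_0),\lambda_1,\dots,\lambda_m,\mathit{pr}(w_m)\bigr).$$

The set of all traces depends only on the profile $p$ of $\mu$. It forms a finite $\sigma$-tree $T_p$, in which $\mathit{tr}_\mu(w)$ receives the colour $\mu(w)$. This coloured tree has profile $p$, and each of its nodes is its own trace.

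Suppose there are at most $2^N$ colours. The number $c_i$ of profiles of height at most $i$ satisfies $c_0\le2^N$ and $c_{i+1}\le2^{N+|\Lambda|c_i}$. Hence
$$c_h\le\exp_{h+1}(2N+|\Lambda|+1)\qquad\text{and}\qquad|T_p|\le(|\Lambda|c_h+1)^h.\tag{2}$$

**Lemma 10.** *The map $\mathit{tr}_\mu\colon T\to T_p$ is a surjective colour-preserving bounded morphism for every $R_a$.*

*Proof.* The map sends the $\lambda$-children of a node onto the $\lambda$-children of its trace. It also preserves parents and the labels of incoming edges. So it is a bounded morphism for all $\downarrow_\lambda$ and $\uparrow_\lambda$, and hence for unions of routes. It therefore preserves and reflects the absence of successors, which takes care of the added loops. ∎

A function $g$ on colours acts on profiles by $g(t,X)=(g(t),\{(\lambda,g(q))\mid(\lambda,q)\in X\})$, and on traces componentwise. Clearly, $\mathit{tr}_{g\circ\mu}(w)=g(\mathit{tr}_\mu(w))$.

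A colouring is *saturated* if its tree is countable and every non-root node has infinitely many siblings with the same edge label and profile. If $\mu$ is saturated, then so is $g\circ\mu$.

The *inflation* of a countable tree is obtained by recursively replacing each child, together with its subtree, by countably infinitely many copies. Every colouring lifts to a saturated colouring of the inflation with the same profiles and traces.

The next lemma lets us add information about new individuals without changing the frame.

**Lemma 11.** *Let $\mu$ be a saturated colouring of $T$ and let $w\in T$. Let $p'$ be a profile and $u'\in T_{p'}$. Suppose $g$ and $g'$ are functions on colours with $g(\mathit{tr}_\mu(w))=g'(u')$. Then $T$ has a saturated colouring $\mu'$ with profile $p'$ such that $g'\circ\mu'=g\circ\mu$ and $\mathit{tr}_{\mu'}(w)=u'$.*

*Proof.* Let $(T',\nu)$ be the inflation of $T_{p'}$, and let $w'$ be a copy of $u'$. The colourings $g\circ\mu$ and $g'\circ\nu$ are saturated, and they give $w$ and $w'$ the same trace.

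We build an isomorphism $\iota\colon(T,g\circ\mu)\to(T',g'\circ\nu)$ from the root downwards, always matching nodes of equal profile. Consider two matched nodes, a label $\lambda$ and a profile $q$. Their sets of $\lambda$-children with profile $q$ are both empty or both countably infinite, so we can choose a bijection between them. Since $w$ and $w'$ have equal traces, we can choose these bijections so that the path to $w$ is mapped to the path to $w'$. Put $\mu'=\nu\circ\iota$. ∎

## 5. Decidability for Guarded Fragments

By Lemma 8, we may assume in this section that domains are constant. The scheme $\sigma$ has height $h$.

### 5.1. Guarded and Guarded Negation Fragments

Let $\varphi$ be a $\mathsf{GNML}$-sentence with set of constants $C$. Adding a conjunct $c=c$, we assume $C\neq\emptyset$. By trying all identifications of constants, we also assume that distinct constants denote distinct elements.

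For a subformula (1) and $\emptyset\ne J\subseteq I$, write $\beta_i=\alpha_i\wedge\psi_i$ and $\beta_J=\bigwedge_{i\in J}\beta_i$. Let $V_J$ be the set of free variables of $\beta_J$. The *closure* of $\varphi$ consists of its subformulas and all formulas $\exists Z\,\beta_J$ with $Z\subseteq V_J$; we disregard the order of variables in a block. Let $k$ bound the number of free variables of formulas in the closure.

Fix $2k$ new symbols, called *parameters*. A *bag* $B$ consists of $C$ and at most $k$ parameters. An *instance over $B$* is a sentence $\psi[g]$ obtained from a formula $\psi$ in the closure by replacing each free variable $x$ with $g(x)\in B$. A *type over $B$* is a set $t$ of instances over $B$ satisfying the following conditions, for all instances over $B$.

- **(t1)** $\neg\psi\in t$ iff $\psi\notin t$. A conjunction is in $t$ iff all its conjuncts are. An equality is in $t$ iff its two sides are identical.
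- **(t2)** If $(\exists Z\,\beta_J)[g]\in t$ and $Z\subseteq Z'\subseteq V_J$, then $(\exists Z'\beta_J)[g]\in t$.
- **(t3)** If $(\exists Z\,\beta_J)[g]$ and $(\exists Z'\beta_{J'})[g]$ are in $t$ and $Z\cap V_{J'}=Z'\cap V_J=\emptyset$, then $(\exists(Z\cup Z')\,\beta_{J\cup J'})[g]\in t$.

The *restriction* of a type to a smaller bag keeps only the instances over that bag. It is a function on colours, and so applies to profiles and traces.

A colouring $\mu$ by types over $B$ is *coherent* if, for every node $w$ and every instance $\Diamond_a\psi$ over $B$,
$$\Diamond_a\psi\in\mu(w)\quad\text{iff}\quad\psi\in\mu(v)\text{ for some }v\text{ with }wR_av.$$
By Lemma 10, coherence depends only on the profile $p$ of $\mu$ and can be checked in $T_p$. A *mosaic* is a pair $(B,p)$, where $p$ is the profile of a coherent colouring by types over $B$. A set $\mathfrak S$ of mosaics is a *system for $\varphi$* if the following hold.

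- **(root)** $\varphi$ belongs to the root colour of some member of $\mathfrak S$.
- **(wit)** Let $(B,p)\in\mathfrak S$ and $u\in T_p$, and let the colour of $u$ contain an instance $(\exists\bar y\,\beta_I)[g]$ of a subformula of $\varphi$. Then there are $(B',p')\in\mathfrak S$, $u'\in T_{p'}$ and an extension $g'\colon V_I\to B'$ of $g$ such that the colour of $u'$ contains $\beta_I[g']$, and the traces $u$ and $u'$ have the same restriction to $B\cap B'$.

**Lemma 12.** *$\varphi$ is $\sigma$-satisfiable iff there is a system for $\varphi$.*

*Proof.* (⇒) Let $\varphi$ hold at the root of $\mathfrak M$, with domain $\Delta$. Consider a bag $B$ and an injection $f\colon B\to\Delta$ that sends constants to their denotations. Colour each world by the instances over $B$ that are true there under $f$. This is a coherent colouring by types. Let $\mathfrak S$ consist of all mosaics obtained in this way. Then (root) holds.

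For (wit), let $(B,p)$ come from $f$. Take a world $w$ with trace $u$, and witnesses for $\bar y$ at $w$. Let $B'$ consist of $C$, the values of $g$, and parameters outside $B$ naming those witnesses that $C$ and the values of $g$ do not yet name. This is a bag, and it has an injection $f'$ into $\Delta$ that agrees with $f$ on $B\cap B'$. The profile given by $f'$ and the trace of $w$ under $f'$ are as required.

(⇐) Take a mosaic given by (root), and let $T$ be the inflation of its tree. This is our frame. We construct a second tree $\mathcal D$. Each node $s$ of $\mathcal D$ carries a set $B_s\supseteq C$ and a saturated colouring $\mu_s$ of $T$ that, up to renaming parameters, form a member of $\mathfrak S$. The root of $\mathcal D$ carries the chosen mosaic.

For each $s$, each $w\in T$ and each instance $(\exists\bar y\,\beta_I)[g]\in\mu_s(w)$ of a subformula, we create a child $s'$ of $s$ as follows. Apply (wit) to the trace of $w$, and then Lemma 11 to the restrictions to $B\cap B'$. The elements of $B\cap B'$ keep the names they have in $B_s$, and those of $B'\setminus B$ receive fresh names. Then $\beta_I[g']\in\mu_{s'}(w)$, and $\mu_s$ and $\mu_{s'}$ agree at *every* world on the instances over $B_s\cap B_{s'}$.

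The nodes whose bags contain a given element are connected in $\mathcal D$. Therefore any two colourings $\mu_s$ and $\mu_{s'}$, adjacent or not, agree on the instances over $B_s\cap B_{s'}$. Let $\mathfrak M$ have domain $\bigcup_sB_s$, with each constant denoting itself. Make a predicate atom true at $w$ iff it belongs to some $\mu_s(w)$. We show that, for all subformulas $\psi$ of $\varphi$, all $s$ and $w$, and all assignments $g$ into $B_s$,
$$\mathfrak M,w\models\psi[g]\quad\text{iff}\quad\psi[g]\in\mu_s(w).\tag{3}$$
For predicate atoms this follows from the agreement just noted. Equalities and Booleans are handled by (t1), and modal operators by coherence. For $\psi=\exists\bar y\,\beta_I$, the implication from right to left follows from the construction and the induction hypothesis.

For the remaining implication, let $g$ map the free variables of $\psi$ into $B_{s_0}$, and extend $g$ to $\bar y$ so that every $\beta_i[g]$ holds at $w$. Since $\alpha_i[g]$ is true, its elements lie in some bag $B_{s_i}$. By the induction hypothesis, $\beta_i[g]\in\mu_{s_i}(w)$.

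Consider the finite subtree of $\mathcal D$ spanned by $s_0$ and the $s_i$, and root it at $s_0$. For a node $s$ of this subtree, put
$$J_s=\{i\in I\mid s_i\text{ is at or below }s\},\qquad Z_s=\{z\in V_{J_s}\mid g(z)\notin B_s\}.$$
We prove $(\exists Z_s\,\beta_{J_s})[g]\in\mu_s(w)$ from the leaves upwards.

Let $s'$ be a child of $s$, and let $Z'=\{z\in V_{J_{s'}}\mid g(z)\notin B_s\}$. By connectedness, an element of $B_s$ that occurs at or below $s'$ lies in $B_{s'}$. So $Z_{s'}\subseteq Z'$, and (t2) gives $(\exists Z'\beta_{J_{s'}})[g]\in\mu_{s'}(w)$. This is an instance over $B_s\cap B_{s'}$, so it also belongs to $\mu_s(w)$. Again by connectedness, no variable of $Z'$ is free in a $\beta_i$ with $i\notin J_{s'}$. We can therefore use (t3) to join these instances, for all children $s'$, and the $\beta_i[g]$ with $s_i=s$. The result is $(\exists Z_s\,\beta_{J_s})[g]$.

At the root we have $J_{s_0}=I$ and $Z_{s_0}\subseteq\bar y$, so (t2) yields $\psi[g]\in\mu_{s_0}(w)$. This proves (3), and hence $\varphi$ holds at the root of $T$. ∎

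**Theorem 13.** *For schemes of height $h$, $\sigma$-satisfiability in $\mathsf{GNML}$ is decidable in time $\exp_{h+2}(\mathrm{poly}(|\varphi|+|\sigma|))$. In $\mathsf{GF}^k\mathsf{ML}$, for fixed $k$, it is decidable in time $\exp_{h+1}(\mathrm{poly}(|\varphi|+|\sigma|))$.*

*Proof.* Start with all mosaics and repeatedly delete those that violate (wit). This yields the greatest set satisfying (wit), and it remains to check (root).

Let $N$ be the maximal number of instances over a bag. By (2), the procedure takes time $\exp_{h+1}(\mathrm{poly}(N+|\varphi|+|\sigma|))$. In general, $N\le2^{O(|\varphi|^2)}$. In $\mathsf{GF}^k\mathsf{ML}$, the closure has $O(2^k|\varphi|)$ members, each with at most $(k+|C|)^k$ instances, so $N$ is polynomial. ∎

**Remark 14.** Theorem 13 has two further consequences.

(a) With constant domains, *rigid predicates* come at no cost. The unfolding in Lemma 7 preserves rigidity, and over $\sigma^*$ rigidity is expressed by $\Box_*\forall\bar x\,(P(\bar x)\to\Box_*P(\bar x))$.

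(b) Theorem 6 needs chains of unbounded length. Consider the class of all transitive frames without strict chains of length $m$. Take $\Pi=\{s^i,s^ic\mid i<m\}$, and unfold a frame along $s$ to the successors outside the current cluster and along $c$ to those inside it. As routes, take $\downarrow_c\uparrow_c$ and the non-empty downward routes of length at most $m$, each optionally preceded by $\uparrow_c$. All trees of this scheme are in the class, and $\mathit{tail}$ is a bounded morphism. So validity in $\mathsf{GNML}$ over this class is decidable.

### 5.2. Guarded Two-Variable Fragment with Counting

With counting, witnesses can no longer be added one at a time. A neighbour introduced for one world is counted in the other worlds as well. We therefore add all neighbours of an element at once.

Let $\varphi$ be a $\mathsf{GC^2ML}$-sentence, and fix two parameters $b,b'$. Instances are now instances of subformulas of $\varphi$ over $\{b,b'\}$. A *type* is a set of instances that satisfies (t1) and contains a sentence $\exists z\,\psi(z)$ whenever it contains $\psi(b)$ or $\psi(b')$. A *mosaic* is the profile of a coherent colouring by types.

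A non-empty countable family $(t_j)_{j\in J}$ of types is *balanced* if the $t_j$ have a common restriction $t$ to $\{b\}$ and, for every counting instance over $\{b\}$,
$$\exists^{\ge m}z\,\beta(b,z)\in t\quad\text{iff}\quad|\{j\mid\beta(b,b')\in t_j\}|+\epsilon\ge m.\tag{4}$$
Here $\epsilon=1$ if $\beta(b,b)\in t$, and $\epsilon=0$ otherwise. A *star* is a countable $\sigma$-tree with colourings $(\nu_j)_{j\in J}$ whose values at each node form a balanced family. It is a star *over* $\mathfrak S$ if the profiles of all $\nu_j$ are in $\mathfrak S$.

A set $\mathfrak S$ of mosaics is a *counting system for $\varphi$* if it satisfies (root) and the following conditions.

- **(sym)** $\mathfrak S$ is closed under exchanging $b$ and $b'$.
- **(ex)** Let $p\in\mathfrak S$, and let the colour of $u\in T_p$ contain a sentence $\exists z\,\psi(z)$. Then there are $p'\in\mathfrak S$ and $u'\in T_{p'}$ such that the colour of $u'$ contains $\psi(b)$, and $u$ and $u'$ have the same restriction to $\emptyset$.
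- **(star)** Every $p\in\mathfrak S$ is the profile of a colouring in some star over $\mathfrak S$.

**Lemma 15.** *$\varphi$ is $\sigma$-satisfiable iff there is a counting system for $\varphi$.*

*Proof.* (⇒) Take a countable model. By Lemma 9, we may assume that it has at least two elements. Each ordered pair of distinct elements gives a colouring, and we let $\mathfrak S$ be the set of their profiles. The pairs with a fixed first component form a star. The other conditions are immediate.

(⇐) We build an undirected forest whose vertices are the individuals. Each edge carries a saturated colouring of one fixed tree $T$, with profile in $\mathfrak S$. By (sym), either endpoint can play the role of $b$.

Start with a single edge, coloured by the inflation $(T,\mu_0)$ of a mosaic given by (root). For each $w\in T$ and each $\exists z\,\psi(z)\in\mu_0(w)$, condition (ex) and Lemma 11 give a colouring of $T$ that agrees with $\mu_0$ on parameter-free instances and has $\psi(b)$ at $w$. Put it on an edge between two fresh vertices.

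Next, process every vertex $e$ once, including those created on the way. When it is processed, $e$ lies on exactly one edge. Read the colouring $\mu$ of that edge with $e$ as $b$. By (star), there is a star over $\mathfrak S$ in which some $\nu_{j_0}$ has the profile of $\mu$. Its inflation is again a star. By the proof of Lemma 11, there is an isomorphism from $T$ to the inflated tree that identifies $\mu$ with $\nu_{j_0}$. For each $j\ne j_0$, transport $\nu_j$ to $T$ along this isomorphism and put it on an edge from $e$ to a fresh vertex.

In the limit, the edges at each vertex form a star on $T$, and all edges agree on parameter-free instances. Make an atom true at $w$ iff it belongs to the colour of $w$ for some edge. We prove the analogue of (3) for all edges by induction. Atoms, Booleans and modal operators are treated as before.

A guard can relate $e$ only to itself and its neighbours, so counting quantifiers are handled by (4). A sentence $\exists z\,\psi$ in the colour of $w$ has a witness by construction. Conversely, if $\psi(e)$ holds at $w$, then it belongs to the colour of an edge at $e$. So $\exists z\,\psi$ belongs to that colour, and hence to the colour of $w$ for every edge. ∎

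It remains to test (star). Once the centre of a star is fixed, this is a *monodic* problem with counting. We use the theorem of [2] that, for constant domains, $\mathbf K_n$-satisfiability of monodic two-variable sentences with counting quantifiers is in NExpTime.

**Lemma 16.** *Given $p\in\mathfrak S$, one can decide in time $\exp_{O(h+1)}(\mathrm{poly}(|\varphi|+|\sigma|))$ whether $p$ occurs in a star over $\mathfrak S$. For $h\le1$, doubly exponential time suffices.*

*Proof.* Take a proposition letter for each instance over $\{b\}$, and a unary predicate for each other instance. A type $t$ is then described by a conjunction $\hat t(y)$ of literals. Using the labels as modalities, describe a profile by
$$\delta_{(t,X)}(y)=\hat t(y)\wedge\bigwedge_{(\lambda,q)\in X}\Diamond_\lambda\delta_q(y)\wedge\bigwedge_{\lambda\in\Lambda}\Box_\lambda\bigvee_{(\lambda,q)\in X}\delta_q(y).$$
With the domain in the role of $J$, conditions (4) are expressed by a one-variable sentence $\kappa$ with counting quantifiers. Consider
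$$\exists y\,\delta_p(y)\wedge\forall y\bigvee_{q\in\mathfrak S}\delta_q(y)\wedge\bigwedge_{\lambda_1\cdots\lambda_i\in\Pi}\Box_{\lambda_1}\cdots\Box_{\lambda_i}\kappa.$$
A star of the required kind is a constant-domain model of this sentence. Conversely, the unravelling of a countable model is such a star; it is a $\sigma$-tree because of $\delta_p$. The first bound follows from (2) and [2].

Now let $h\le1$, and let $N=O(|\varphi|)$ be the number of instances. A profile consists of a root colour and a set of *options* $(\lambda,t)$. A family $(p_j)_{j\in J}$ of profiles comes from a star iff

- (a) the root colours form a balanced family, and
- (b) for each $j$ and each option $(\lambda,t_j)$ of $p_j$, one can choose options $(\lambda,t_i)$ of all other $p_i$ so that $(t_i)_{i\in J}$ is balanced.

Indeed, given (a) and (b), create one child of the root for each choice in (b). All profiles in a star have the same restriction to $\{b\}$, which we call their *centre*.

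Call a type $t$ *idle* if $\beta(b,b')\notin t$ whenever $\exists^{\ge m}z\,\beta(b,z)\notin t$. Let $M$ be the sum of the thresholds of the counting instances over $\{b\}$. By (4), a balanced family has three properties:

- it has at most $M$ members that are not idle;
- it stays balanced when idle types with the same restriction are added;
- it has a set of at most $M$ members such that every non-empty subfamily containing them is balanced.

Call a profile *idle* if its root colour is idle and, for each of its options, it has an idle option with the same label and the same restriction to $\{b\}$. In a star, select the root and one child for each combination of label and restricted colour that occurs. A colouring whose profile is not idle has a non-idle colour at some selected node. So there are at most $K=M(1+|\Lambda|2^N)$ such colourings. Their profiles, together with one occurrence of $p$, form the *core* of the star.

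Let $F$ be the set of profiles of the remaining colourings. The core together with infinitely many copies of each member of $F$ still satisfies (a) and (b). The added copies choose idle options, and (b) for an added copy is obtained by exchanging it with an original member of the same profile. It therefore suffices to search for a core of size at most $K+1$ and a set $F\subseteq\mathfrak S$ of idle profiles with the same centre.

For a fixed core, (a) and each single requirement in (b) remain true when $F$ grows. So we start with all idle members of $\mathfrak S$ with the given centre, and repeatedly delete those for which (b) fails. We then test (a), and (b) for the core. To test one requirement in (b), it suffices to try all choices of options for the core and for at most $M$ further members, since the others can choose idle options.

There are $2^{2^{O(N)}|\Lambda|}$ profiles, and $K$ and $M$ are at most exponential. So the whole search takes doubly exponential time. ∎

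**Theorem 17.** *For schemes of height $h$, $\sigma$-satisfiability in $\mathsf{GC^2ML}$ is decidable in time $\exp_{O(h+1)}(\mathrm{poly}(|\varphi|+|\sigma|))$, and in doubly exponential time if $h\le1$.*

*Proof.* Repeatedly delete mosaics that violate (sym), (ex) or (star), using Lemma 16, and then check (root). ∎

## 6. Lower Bounds

We use machines in which the content of each tape is the head position of the preceding one. Fix $h,n\ge1$, and let $N_{h+1}=n$ and $N_i=2^{N_{i+1}}$. Thus $N_1=\exp_h(n)$.

An *$(h,n)$-machine* has finitely many states and tapes $\zeta_i\in\{0,1\}^{N_i}$ for $1\le i\le h+1$, all initially zero. For $i\le h$, the scanned cell of tape $i$ is the one with number $\zeta_{i+1}$. Each state carries one of the following instructions:

- write 0 or 1 in the scanned cell of a tape $i\le h$, and go to a given state;
- add $1$ or $-1$ to $\zeta_{h+1}$ modulo $2^n$, and go to a given state;
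- branch on the scanned bit of a tape $i\le h$, or on whether $\zeta_{h+1}=0$;
- choose existentially, or universally, between two states;
- reject.

The machine *accepts* if the existential player can avoid rejection forever.

**Lemma 18.** *Consider an alternating Turing machine and an input on which all branches halt using at most $\exp_h(n)$ binary cells. One can construct, in time polynomial in $2^h$ and the size of these data, an $(h,n)$-machine that accepts iff the Turing machine does.*

*Proof.* For $i=h+1,\dots,2$ we define subroutines $\mathsf{add}^\pm_i$. Started with all tapes after $i$ equal to zero, they add $\pm1$ to $\zeta_i$ modulo $2^{N_i}$ and leave those tapes zero. Moreover, $\mathsf{add}^+_i$ reports whether the result is zero.

For $i=h+1$ we use the basic instructions. For $i\le h$ we use the school algorithm, keeping the carry in the state. It moves to the next cell by calling $\mathsf{add}^+_{i+1}$, and stops when that call reports zero. The result of $\mathsf{add}^+_i$ is zero iff the carry survives. Each level uses two copies of the next, so there are $2^{O(h)}$ states.

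Now write the input on tape 1 and simulate the Turing machine there, moving the head by $\mathsf{add}_2^\pm$. Replace acceptance by a loop. ∎

Let $\mathcal C$ be a fusion without deep modalities. Call $d\ge1$ *available* if there is a sequence $a_1,\dots,a_d$ of modalities in which no Euclidean modality occurs twice in a row. The value $d=1$ is always available, and in case 3 of Theorem 3 every $d$ is.

**Lemma 19.** *Let $d$ be available and $h\in\{d,d+1\}$. From an $(h,n)$-machine one can construct, in time polynomial in $h$, $n$ and the number of states, a sentence $\varphi$ of modal depth $d$ with the following properties.*

- *If the machine accepts, then $\varphi$ is $\mathcal C$-satisfiable with constant domains.*
- *If $\varphi$ is satisfiable with expanding domains, then the machine accepts.*

*The sentence is in $\mathsf{GF}^2_0\mathsf{ML}$ if $h=d$, and in $\mathsf{GFML}$ if $h=d+1$.*

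*Proof.* First let $h=d$. Take proposition letters $\ell_1,\dots,\ell_d$, $r$ and $r_1,\dots,r_n$. Put $[i]\psi=\Box_{a_i}(\ell_i\to\psi)$ and $[{\le}i]=[1]\cdots[i]$, with duals $\langle i\rangle$ and $\langle{\le}i\rangle$. Given a world $w_0$, let $W_i$ be the set of worlds over which $[{\le}i]$ quantifies from $w_0$.

An individual $x$ represents a configuration. Its state is given by predicates $Q_q(x)$, and its last tape by $C_1(x),\dots,C_n(x)$. Its tape $i\le h$ is given by the set of worlds in $W_i$ at which $Z_i(x)$ holds. The worlds representing the scanned cell of tape $i$ are selected by
$$\mathsf{sel}_h=\bigwedge_j\bigl(r_j\leftrightarrow C_j(x)\bigr),\qquad\mathsf{sel}_i=[i+1]\bigl(r\leftrightarrow Z_{i+1}(x)\bigr)\quad(i<h).$$

Let $\mathsf{conf}$ say that $x$ has exactly one state, that this state is not rejecting, and that
$$\bigwedge_j\Bigl(\bigl(C_j(x)\to[{\le}d]C_j(x)\bigr)\wedge\bigl(\neg C_j(x)\to[{\le}d]\neg C_j(x)\bigr)\Bigr)\wedge\bigwedge_{i\le h}[{\le}i{-}1]\langle i\rangle\,\mathsf{sel}_i.\tag{5}$$
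Let $\mathsf{init}$ say that $x$ has the initial state, that no $C_j(x)$ holds, and that $[{\le}i]\neg Z_i(x)$ holds for all $i\le h$.

For $\varepsilon\in\{0,1\}$, let $\mathsf{step}_\varepsilon$ say that $y$ results from executing the instruction of $x$, in the following sense.

- The state of $y$ is the prescribed one. The test "the scanned bit of tape $i$ is 1" is expressed by $\langle{\le}i\rangle(\mathsf{sel}_i\wedge Z_i(x))$. A universal choice takes alternative $\varepsilon$, and an existential choice takes either alternative.
- The $C_j(y)$ give the new value of the last tape. This is a Boolean formula of size $O(n^2)$.
- For each $i\le h$ we have $[{\le}i](Z_i(y)\leftrightarrow\theta)$. Here $\theta$ is $Z_i(x)\vee\mathsf{sel}_i$ if 1 is written on tape $i$, it is $Z_i(x)\wedge\neg\mathsf{sel}_i$ if 0 is written there, and it is $Z_i(x)$ otherwise.

The sentence $\varphi$ is
$$\exists x\exists y\bigl(S_0(x,y)\wedge\mathsf{init}\bigr)\wedge\bigwedge_{\varepsilon}\forall x\Bigl(\exists y\,S_\varepsilon(x,y)\wedge\forall y\bigl(S_\varepsilon(x,y)\to\mathsf{conf}\wedge\mathsf{step}_\varepsilon\bigr)\Bigr).$$

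*Suppose $\varphi$ holds at $w_0$.* Let $e_0,e_1,\dots$ be a path along $S_0\cup S_1$ from an element satisfying $\mathsf{init}$. Executing the tape operations of the states of these elements yields tape contents $\zeta^t_i$ at each time $t$. Let $X^t_i$ and $Z^t_i$ be the extensions in $W_i$ of $\mathsf{sel}_i$ and $Z_i(x)$ for $x=e_t$. We prove the following for $i=h,\dots,1$.

- **(A$_i$)** If $\zeta^s_{i+1}=\zeta^t_{i+1}$, then $X^s_i=X^t_i$. Otherwise, $X_i^s\cap X_i^t=\emptyset$.

This assigns a set $X_i(v)$ to every cell $v$ of tape $i$ that is scanned at some time.

- **(B$_i$)** $Z^t_i$ is the union of the sets $X_i(v)$ over the cells $v$ that hold 1 in $\zeta_i^t$.

By (5), $X_h^t$ consists of the worlds of $W_h$ at which the $r_j$ spell $\zeta^t_{h+1}$. This gives (A$_h$). Next, (B$_i$) follows from (A$_i$) by induction on $t$, using $\mathsf{init}$ and the formulas $\mathsf{step}_\varepsilon$.

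Now assume (A$_i$) and (B$_i$) for some $i>1$. If $\zeta_i^s=\zeta_i^t$, then $Z^s_i=Z^t_i$, and so $X^s_{i-1}=X^t_{i-1}$. Otherwise the two tapes differ in a cell $v$, which must have been scanned at some time. Then $X_i(v)$ is contained in one of $Z^s_i$ and $Z^t_i$ and is disjoint from the other. By (5), every world of $W_{i-1}$ has an $a_i$-successor in $X_i(v)$. At that successor, $r$ cannot agree with both $Z^s_i$ and $Z^t_i$. Hence $X^s_{i-1}\cap X^t_{i-1}=\emptyset$, which proves (A$_{i-1}$).

The sets $X_i^t$ are non-empty by (5). So $X_i^t$ meets $Z_i^t$ iff the scanned bit of $\zeta_i^t$ is 1. All tests are therefore evaluated correctly, and every path follows a computation. Choosing an $S_0$- and an $S_1$-successor of each element gives a strategy that avoids rejection.

*Suppose the machine accepts.* Let the worlds of depth $i\le d$ be the sequences $(v_2,\dots,v_{i+1})$ with $v_j\in\{0,1\}^{N_j}$, and label the edges into depth $i$ by $a_i$. This is a $\sigma_d$-tree, so it is a frame in $\mathcal C$ by Lemma 7. Make $\ell_i$ true exactly at depth $i$. Then $[i]$, evaluated at depth $i-1$, quantifies over the children.

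At a world $(v_2,\dots,v_{i+1})$ with $i\ge2$, make $r$ true iff bit number $v_{i+1}$ of $v_i$ is 1. At depth $h$, let the $r_j$ spell $v_{h+1}$.

The domain consists of the configurations from which the existential player wins. Interpret $Q_q$ and $C_j$ rigidly in the obvious way, and let $S_\varepsilon$ lead to a suitable winning successor. Make $Z_i(x)$ true at $(v_2,\dots,v_{i+1})$ iff bit number $v_{i+1}$ of tape $i$ of $x$ is 1. Then $\mathsf{sel}_i$ holds at that world iff $v_{i+1}=\zeta_{i+1}$. It follows that $\varphi$ holds at the root.

*Finally, let $h=d+1$.* We simulate level $d+1$ by tuples. Take constants $\mathbf 0$ and $\mathbf 1$ and variables $\bar z=z_1,\dots,z_n$, and put
$$[d+1]\psi=\forall\bar z\,\bigl(G(x,y,\bar z)\to\psi\bigr).$$
In the scope of this operator, read $r_j$ as $z_j=\mathbf 1$, read $r$ as $R(\bar z)$, and give $Z_{d+1}$ the additional arguments $\bar z$. Add to $\mathsf{conf}$ the conjuncts $\mathbf 0\ne\mathbf 1$ and
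$$[{\le}d]\Bigl(G(x,y,\mathbf 0,\dots,\mathbf 0)\wedge[d+1]\bigwedge_j\bigl((z_j=\mathbf 0\vee z_j=\mathbf 1)\wedge G(x,y,\bar z^{\,j})\bigr)\Bigr),$$
where $\bar z^{\,j}$ is $\bar z$ with $z_j$ replaced by $\mathbf 1$. For every pair $(x,y)$ in $S_0\cup S_1$, the operator $[d+1]$ now ranges over exactly $\{\mathbf 0,\mathbf 1\}^n$ at each world of $W_d$.

Both arguments above then apply with $W_{d+1}=W_d\times\{0,1\}^n$. In the second, take two copies of the set of configurations, so that $\mathbf 0$ and $\mathbf 1$ can denote distinct elements. ∎

**Theorem 20.** *If $d$ is available, then $\mathcal C$-validity for modal depth $d$ is $(d+1)$-ExpTime-hard in $\mathsf{GF}^2_0\mathsf{ML}$ and $(d+2)$-ExpTime-hard in $\mathsf{GFML}$. If every $d$ is available, then $\mathcal C$-validity in $\mathsf{GF}^2_0\mathsf{ML}$ is Tower-hard. This holds for both constant and expanding domains.*

*Proof.* Alternating space $\exp_h(\mathrm{poly})$ coincides with $(h+1)$-ExpTime [6]. For fixed $h$, Lemmas 18 and 19 give a polynomial reduction. When $h=d=n$ is the length of the input, they give an elementary reduction from acceptance in tower-bounded space, which is Tower-hard [21]. All these classes are closed under complement. ∎

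*Proof of Theorem 3.* Item 1 is Theorem 6 applied to a deep modality. The upper bounds in Items 2 and 3 follow from Lemmas 7 and 8 and Theorems 13 and 17, with $h\le1$ in Item 2 and $h\le d(\varphi)$ in Item 3. The lower bounds are given by Theorem 20. ∎

## 7. Deep Modalities under Monodicity

We finally show that a deep modality forces monodicity only on its own operator. The proof combines Section 5 with the usual quasimodel and fusion constructions [24, 16].

**Theorem 21.** *Let $\mathcal C$ be a fusion of basic classes and $A'\subseteq A$. Consider the sentences of $\mathsf{GNML}$, or of $\mathsf{GC^2ML}$, in which every subformula $\Diamond_a\psi$ with $a\in A'$ has at most one free variable. For both constant and expanding domains, their $\mathcal C$-validity is decidable iff $A'$ contains all deep modalities.*

*Proof.* Necessity follows from Theorem 6. For sufficiency, let $\varphi$ be a sentence whose deep operators are monodic.

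The *rank* of a formula is the nesting depth of its non-deep operators. Let $d$ be the rank of $\varphi$. For $r\le d$, let $\Phi_r$ contain the subformulas of $\varphi$ of rank at most $r$ that have at most one free variable, renamed to $x$. We also include $x=c$ for the constants $c$ of $\varphi$, and $\top$ and $\Diamond_a\top$ for deep $a$. An *$r$-state* is a set of subsets of $\Phi_r$, which we call types in this proof.

Let $\bar\psi$ result from $\psi$ by replacing each outermost subformula $\Diamond_a\chi$ with deep $a$ by a fresh atom, its *surrogate*, with the same free variables. In an interpretation of the surrogates, the type of an element $e$ at a world consists of the $\psi\in\Phi_r$ such that $\bar\psi$ holds of $e$ there. The $r$-state of the world is the set of these types.

For deep $a$, write $t\to_at'$ if $t$ and $t'$ contain the same formulas $x=c$, and every $\Diamond_a\psi\in\Phi_r$ with $\psi\in t'$ or $\Diamond_a\psi\in t'$ belongs to $t$. Write $Q\to_aQ'$ if every type in $Q$ has a $\to_a$-successor in $Q'$. For constant domains, we also require that every type in $Q'$ has a $\to_a$-predecessor in $Q$.

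Let $\sigma_r$ be the scheme of Lemma 7 for the non-deep modalities. We claim that $\varphi$ is satisfiable iff there are sets $\mathcal Q_r$ of $r$-states, for $r\le d$, such that $\varphi$ belongs to a type of some state in $\mathcal Q_d$ and every $Q\in\mathcal Q_r$ satisfies the following.

- **(q1)** There is an interpretation over a $\sigma_r$-tree whose root has $r$-state $Q$ and whose nodes of depth $i$ have $(r-i)$-states in $\mathcal Q_{r-i}$.
- **(q2)** If $a$ is deep and $\Diamond_a\psi\in t\in Q$, then there are $Q'\in\mathcal Q_r$ and $t'\in Q'$ with $Q\to_aQ'$, $t\to_at'$ and $\psi\in t'$.
- **(q3)** Let $a$ be deep and $t\in Q$. If $a$ is serial, then $\Diamond_a\top\in t$. If $a$ is reflexive, then $\psi\in t$ implies $\Diamond_a\psi\in t$, for all $\Diamond_a\psi\in\Phi_r$.

The claim yields decidability. There are finitely many candidates for the $\mathcal Q_r$. A state $Q$ is described by the sentence $\forall x\bigvee_{t\in Q}\bar t(x)\wedge\bigwedge_{t\in Q}\exists x\,\bar t(x)$, where $\bar t$ says that $x$ has type $t$. So (q1) can be checked by Lemma 8 and Theorems 13 and 17, after adding for each $i$ a modality that goes $i$ steps down.

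(⇒) Take a model, give the surrogates their intended meaning, and let $\mathcal Q_r$ be the set of $r$-states of its worlds. Then (q1) follows from Lemma 7, and (q2) and (q3) are immediate.

(⇐) By Lemma 9, we may assume that the interpretations in (q1) are countable and that every type realised at a world is realised there infinitely often, unless it contains some $x=c$. In the interpretation for a state in $\mathcal Q_r$, give the nodes of depth $i$ the rank $r-i$.

Start with the interpretation for a state in $\mathcal Q_d$ that has $\varphi$ in a type. Consider any world $w$ constructed so far, with rank $r$ and $r$-state $Q$. For each element $e$ and each deep $\Diamond_a\psi$ in its type, take $Q'$ and $t'$ from (q2). Attach to $w$, by an $a$-edge, the root $v$ of a fresh copy of the interpretation for $Q'$.

Rename the elements of this copy so that $\Delta_w\subseteq\Delta_v$, with equality for constant domains, so that $e$ has type $t'$ at $v$, and so that the types of each element at $w$ and $v$ are related by $\to_a$. This is possible because $Q\to_aQ'$, the types of constants are matched with each other, and all other types are realised countably infinitely often.

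In the limit, let $R_a$, for deep $a$, be the transitive closure of the $a$-edges, made reflexive in the case of $\mathbf{S4}$. By Lemma 7, (q2) and (q3), the frame is in $\mathcal C$.

We show by induction that every subformula $\psi$ of rank at most $r$ is equivalent to $\bar\psi$ at all worlds of rank $r$. For non-deep operators, this holds because their relations lower the rank by at most one. Deep relations preserve the rank. A true surrogate of $\Diamond_a\chi$ has a witness by construction. Conversely, suppose $\chi$ holds of an element at an $R_a$-successor. Then $\to_a$ carries $\Diamond_a\chi$ back along the path of $a$-edges, and (q3) covers the empty path. So $\varphi$ holds at the initial world. ∎

## 8. Discussion

For the guarded fragments over fusions of the basic modal logics, monodicity is needed exactly for the $\mathbf{K4}$, $\mathbf{KD4}$ and $\mathbf{S4}$ operators. In particular, the standard multi-agent logics of knowledge and belief have decidable guarded fragments in which attitudes can be ascribed to relations of any arity. Since conjunctive queries are $\mathsf{GNML}$-sentences, their entailment from such sentences is decidable with the same upper bounds.

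The results also locate the role of counting. Under monodicity, one may count over the whole domain and use non-rigid constants [2]. Without monodicity, one may still count the neighbours of an individual, but a single non-rigid constant is too much.

Several questions remain open. By Example 2, satisfiability over finite domains is a different problem, and our constructions do not address it. For $\mathsf{GC^2ML}$ at a fixed modal depth $d\ge2$, we have $(d+1)$-ExpTime-hardness and an elementary upper bound, but not a matching one. It would also be interesting to know whether guarded fixed points can be added, and whether non-rigid constants are harmless over $\mathbf K_n$ in the absence of equality.
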